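# The screen law: Navier–Stokes flow through a thin porous layer converges to Euler flow with a nonlinear interface condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three-dimensional Navier–Stokes flow of a single fluid, with constant viscosity and no slip, through a periodic porous layer whose thickness and period are of order ε. We let ε → 0 at fixed pore Reynolds number. Whenever the steady flow in the pores is energy stable, all Leray–Hopf solutions converge, at the sharp rate √ε, to a solution of the Euler equations with a nonlinear pressure drop and a refraction of the velocity at the limit interface. This is the screen law of Taylor and Batchelor. We verify the stability hypothesis for every smooth pore geometry, on an open set of incident velocities independent of ε. We also prove existence and uniqueness for the limit problem, and derive the interface law for a solute that reacts on the pore walls.

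## 1. Introduction

Which interface law does a thin permeable membrane impose on the fluid that crosses it?

Gahn and Neuss-Radu [10] derived laws for Stokes flow and reactive transport that allow mass to cross the membrane; see also [11]. To obtain a nonzero flux, they multiply the viscosity by ε inside the pores only. The pores and the bulk then contain different fluids, and there is no convective inertia.

Engineering practice uses another model, going back to Taylor and Batchelor [21]; see [16]. The flow is inviscid on both sides, and the pressure drop and outgoing velocity are functions of the incoming velocity. We derive this model from the Navier–Stokes equations with one viscosity.

### Best previously known results

* **Sieves and filters.** Sanchez-Palencia [20] and Conca [6] treated stationary viscous flow through a sieve, and Bourgeat, Gipouloux and Marušić-Paloka [5] treated non-Newtonian flow through a filter. Allaire [1] obtained a linear surface Brinkman term for tiny obstacles. Inertia plays no role at the pore scale in these works.
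* **Inertia in the pores.** Marušić-Paloka and Mikelić [17] derived a nonlinear filtration law for stationary flow in a bulk porous medium. For membranes, Wittkowski, Ponte, Ledda and Zampogna [23] gave a formal homogenization with numerical validation.
* **Homogenization in the inviscid limit.** In the work of Lacave and Mazzucato [15], the obstacles disappear in the limit. Höfer [13], and Höfer and Hübner-Rosenau [14], treat dilute obstacles that fill a volume. Their particle Reynolds number tends to zero and the resulting friction is linear.
* **Permeable walls.** The inviscid limit is known when the velocity on the wall is *prescribed*: see Temam and Wang [22], and Mazzucato, Wang and Wei [18]. The Euler equations with prescribed inflow are solved in [2, 12].

### What is new

To our knowledge, this is the first rigorous derivation of an interface law for flow across a membrane with inertia in both the pores and the bulk. The velocity at the membrane is an unknown, and the limit is a nonlinear transmission problem for the Euler equations.

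The key observation is that a single inequality, the Reynolds–Orr energy criterion for the flow in one cell, serves two purposes. It controls the singular term in the inviscid limit. It also makes the effective interface condition strictly dissipative, so that the limit problem can be solved without loss of derivatives.

The results have the following limits. The layer is flat and periodic, and the flow crosses it in one direction. We prove the stability hypothesis when the pore Reynolds number is below a constant depending on the geometry and the direction of incidence lies in an explicit cone. Outside that range the theorems are conditional on it. Unlike [10], we do not include diffusion inside the solid.

## 2. Setting and results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $Z=\mathbb T^2\times\mathbb R$, with points $y=(y',z)$. Primes denote horizontal components. The solid $S\subset\{|z|<1\}$ is the closure of a nonempty smooth open subset of $Z$, and $Y=Z\setminus S$ is connected. We also write $S$ for its periodic lifts.

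For $1/\varepsilon\in\mathbb N$ with $\varepsilon\le 1/24$, put
$$S_\varepsilon=\varepsilon S\subset\mathbb T^3,\qquad \Omega_\varepsilon=\mathbb T^3\setminus S_\varepsilon,\qquad \Sigma=\{x_3=0\}.$$
Velocities are extended by zero to the solid. The microscopic problem is
$$\partial_tu^\varepsilon+u^\varepsilon\cdot\nabla u^\varepsilon-\varepsilon\Delta u^\varepsilon+\nabla p^\varepsilon=f,\quad \operatorname{div}u^\varepsilon=0\ \text{ in }\Omega_\varepsilon,\qquad u^\varepsilon=0\ \text{ on }\partial\Omega_\varepsilon. \tag{NS}$$

The value ε of the viscosity is only a choice of time unit. If $\hat u$ has any viscosity $\nu$, then $u^\varepsilon(t,x)=(\varepsilon/\nu)\hat u(\varepsilon t/\nu,x)$ solves (NS), and $|u^\varepsilon|$ is the pore Reynolds number.

Let $\mathcal V_\varepsilon$ be the space of divergence-free fields in $H^1(\mathbb T^3)$ that vanish on $S_\varepsilon$. A *Leray–Hopf solution* is a weak solution in $C_w([0,T];L^2)\cap L^2(0,T;\mathcal V_\varepsilon)$ that satisfies the energy inequality from time $0$.

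### The interface law

Let $a\in\mathbb R^3$ with $a_3>0$. A *cell flow* with incident velocity $a$ is a smooth solution of
$$\begin{gathered}-\Delta V+V\cdot\nabla V+\nabla P=0,\quad\operatorname{div}V=0\ \text{ in }Y,\qquad V=0\ \text{ on }\partial S,\\ (V,P)\to(a,0)\ \text{ as }z\to-\infty,\qquad (V,P)\to(B(a),-F(a))\ \text{ as }z\to+\infty,\end{gathered}\tag{2.1}$$
with exponential convergence, derivatives included. The constants $B(a)\in\mathbb R^3$ and $F(a)\in\mathbb R$ are unknowns. Conservation of flux gives $B_3(a)=a_3$.

For a function with limits at both ends, a tilde denotes the function minus its limit at $\pm\infty$ on $\{\pm z>0\}$.

**Definition.** An open set $\mathcal A\subset\{a_3>0\}$ is a *stable range* if it carries a family of cell flows, with $V,P,B,F$ smooth in $(a,y)$, such that the following holds. For each compact subset of $\mathcal A$ there are $\sigma>0$ and $\theta\in(0,1)$ such that, uniformly for $a$ in this subset:

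1. Every derivative of $\tilde V,\tilde P$ in $(a,y)$ is $O(e^{-\sigma|z|})$ on $Y\cap\{z\neq0\}$.
2. For every $N\in\mathbb N$ and every divergence-free $w$ on $Z_N=(\mathbb R/N\mathbb Z)^2\times\mathbb R$ with $w|_S=0$ and $\nabla w\in L^2$,
$$-\int_{Z_N}(w\cdot\nabla V)\cdot w\le(1-\theta)\int_{Z_N}|\nabla w|^2.\tag{2.2}$$

Condition (2.2) is the classical Reynolds–Orr criterion.

Let $W$ minimize $\int_Y|\nabla W|^2$ among divergence-free fields on $Z$ that vanish on $S$ and have unit vertical flux. Let $R>0$ be the minimum. We show below that $W\to(\beta^\pm,1)$ as $z\to\pm\infty$, for some $\beta^\pm\in\mathbb R^2$.

**Theorem 1 (the law).**

(a) *For $a$ in a stable range the cell flow is unique. Moreover,*
$$\mathcal D(a):=a_3\Big(F(a)+\tfrac12|a|^2-\tfrac12|B(a)|^2\Big)=\int_Y|\nabla V|^2>0,\tag{2.3}$$
*and the quadratic form*
$$Q_a(b)=b_3\,dF(a)b+\tfrac{a_3}2\big(|b|^2-|dB(a)b|^2\big)\tag{2.4}$$
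*is positive definite on $\mathbb R^3$.*

(b) *For every $S$ and every $\lambda\in(0,2)$ there is $r_0>0$ such that*
$$\{a:\ 0<a_3<r_0,\ |a'-a_3\beta^-|<\lambda a_3\}$$
*is a stable range. On this set,*
$$\begin{aligned}F(a)&=Ra_3-a_3\,a'\cdot\beta^-+\tfrac12a_3^2\big(|\beta^-|^2+|\beta^+|^2\big)+O(a_3^3),\\ B(a)&=a_3(\beta^+,1)+O(a_3^2).\end{aligned}$$

Thus $F$ is Darcy's law with an explicit inertial correction. If $S$ is invariant under $y'\mapsto-y'$, then $\beta^\pm=0$, and the cones cover all angles of incidence below $\arctan2\approx63^\circ$.

### The limit problem

Fix a stable range $\mathcal A$. Identify $D=\mathbb T^3\setminus\Sigma$ with $\mathbb T^2\times(0,1)$. Write $g^-$ for the upstream trace, at $x_3=1$, and $g^+$ for the downstream trace, at $x_3=0$. Put $[g]=g^--g^+$. The limit problem is
$$\begin{gathered}\partial_tu+u\cdot\nabla u+\nabla p=f,\qquad\operatorname{div}u=0\quad\text{in }D,\\ u^-\in\mathcal A,\qquad u^+=B(u^-),\qquad[p]=F(u^-)\quad\text{on }\Sigma.\end{gathered}\tag{E}$$

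To describe the layer we use the coordinate $x_3\in[-\frac12,\frac12]$. Fix a smooth $\zeta(x_3)\in[0,1]$, equal to $1$ for $|x_3|\le\frac18$ and to $0$ for $|x_3|\ge\frac14$. Put $\eta=\zeta^2$ and
$$U^0(t,x)=u(t,x)+\eta(x_3)\tilde V\big(u^-(t,x'),x/\varepsilon\big).$$
Unmarked norms are spatial $L^2$ norms.

**Theorem 2 (convergence).** *Let $u\in C^3([0,T]\times\overline D)$ and $p\in C^1([0,T]\times\overline D)$ solve (E). There is $C$, independent of ε, such that every Leray–Hopf solution of (NS) satisfies*
$$\sup_{[0,T]}\|u^\varepsilon-U^0\|+\Big(\varepsilon\int_0^T\|\nabla(u^\varepsilon-U^0)\|^2\Big)^{1/2}\le C\big(\varepsilon+\|u^\varepsilon(0)-U^0(0)\|\big).\tag{2.5}$$
*In particular,*
$$\sup_{[0,T]}\|u^\varepsilon-u\|\le C\big(\sqrt\varepsilon+\|u^\varepsilon(0)-u(0)\|\big).$$
*If $u^\varepsilon(0)\to u(0)$ in $L^2$, the viscous dissipation has a positive limit:*
$$\varepsilon\int_0^T\|\nabla u^\varepsilon\|^2\longrightarrow\int_0^T\!\!\int_\Sigma\mathcal D(u^-).\tag{2.6}$$

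No smallness is imposed on $T$ or on the flow away from Σ. The rate $\sqrt\varepsilon$ in $L^2(\mathbb T^3)$ is optimal, because $u^\varepsilon=0$ on $S_\varepsilon$ while $|u|$ is bounded below there.

For smooth $f$, call $u_0\in C^\infty(\overline D)$ *compatible* if (E) has a formal power series solution in $t$, with coefficients in $C^\infty(\overline D)$, that starts from $u_0$. These are the usual compatibility conditions, and they are necessary for a smooth solution.

**Theorem 3 (solvability).** *Let $m\ge6$ and let $f$ be smooth.*

(a) *For compatible $u_0$ there are $T>0$ and a solution of (E) with $u(0)=u_0$, $u\in H^m((0,T)\times D)$ and $p\in H^{m-1}((0,T)\times D)$.*

(b) *Let $\bar u$ be a smooth solution on any interval $[0,T]$, with force $\bar f$. If $f-\bar f$ is small in $H^m$ and vanishes to infinite order at $t=0$, then such a solution with $u(0)=\bar u(0)$ exists on all of $[0,T]$.*

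(c) *The velocity of a $C^1$ solution is determined by $u_0$ and $f$.*

These solutions have the regularity required in Theorem 2. For each $a\in\mathcal A$, the pair $\bar u=B(a)+x_3(a-B(a))$, $\bar p=F(a)x_3$ is a steady solution with constant force. So part (b) gives three-dimensional unsteady solutions on arbitrarily long intervals.

### A reacting solute

Let $\kappa>0$, and let $h$ be smooth with $h(0)=0$ and $0<h_0\le dh/ds\le h_1$. With $n$ the outer normal of the fluid, consider
$$\partial_tc^\varepsilon+u^\varepsilon\cdot\nabla c^\varepsilon=\kappa\varepsilon\Delta c^\varepsilon\ \text{ in }\Omega_\varepsilon,\qquad-\kappa\varepsilon\partial_nc^\varepsilon=h(c^\varepsilon)\ \text{ on }\partial\Omega_\varepsilon.\tag{2.7}$$
By the maximum principle only a bounded range of concentrations matters, so Michaelis–Menten kinetics are included. The cell problem is
$$\begin{gathered}V\cdot\nabla K=\kappa\Delta K\ \text{ in }Y,\qquad-\kappa\partial_nK=h(K)\ \text{ on }\partial S,\\ K\to s\ \text{ as }z\to-\infty,\qquad K\to\Theta(a,s)\ \text{ as }z\to+\infty.\end{gathered}\tag{2.8}$$

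**Theorem 4 (solute).** *For $(a,s)\in\mathcal A\times\mathbb R$, problem (2.8) has a unique exponentially convergent solution $K(a,s,y)$. The function Θ is smooth, and $a_3(s-\Theta)=\int_{\partial S}h(K)$.*

*In the setting of Theorem 2, let $c\in C^2([0,T]\times\overline D)$ solve*
$$\partial_tc+u\cdot\nabla c=0\ \text{ in }D,\qquad c^+=\Theta(u^-,c^-)\ \text{ on }\Sigma,$$
*and put $c^0=c+\eta\tilde K(u^-,c^-,x/\varepsilon)$. Then every bounded weak solution $c^\varepsilon\in L^2(0,T;H^1(\Omega_\varepsilon))$ of (2.7) satisfies*
$$\sup_{[0,T]}\|c^\varepsilon-c^0\|_{L^2(\Omega_\varepsilon)}\le C\big(\varepsilon+\|u^\varepsilon(0)-U^0(0)\|+\|c^\varepsilon(0)-c^0(0)\|_{L^2(\Omega_\varepsilon)}\big).$$

Here $\|c^0-c\|_{L^2(\Omega_\varepsilon)}\le C\sqrt\varepsilon$. For compatible data the limit transport problem is solved step by step along characteristics, since a particle needs a definite time to return to Σ.

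We use standard elliptic regularity and Bogovskii's theorem [9, §III.3] throughout. The latter applies to a bounded domain $O$ that is a finite union of domains star-shaped with respect to balls. It gives a linear right inverse of the divergence, bounded from mean-zero $L^p(O)$ to $W_0^{1,p}(O)$ for $1<p<\infty$, which preserves $C_c^\infty$. By a partition of unity it also applies to such domains in $Z$.

## 3. The cell problem: proof of Theorem 1

Let $w\in H^1_{\rm loc}(Z_N)$ vanish on $S$. Apply the Poincaré and trace inequalities in each period box of $\{|z|<1\}$, and then integrate in $z$. This gives
$$\|w(\cdot,z)\|_{L^2}\le\big(C+|z|^{1/2}\big)\|\nabla w\|_{L^2(\{|y_3|\le\max(1,|z|)\})},\tag{3.1}$$
with $C$ independent of $N$.

### 3.1. Proof of (a)

Multiplying (2.1) by $V$ and integrating gives (2.3).

Let $V_2$ be another cell flow with the same $a$. Then $w=V_2-V$ solves
$$-\Delta w+V_2\cdot\nabla w+w\cdot\nabla V+\nabla q=0.$$
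It has zero flux and tends to $0$ upstream. Hence
$$\int|\nabla w|^2+\int(w\cdot\nabla V)\cdot w+\tfrac{a_3}2|w(+\infty)|^2=0,$$
and (2.2) gives $w=0$.

Next, differentiate (2.1) with respect to $a$ in a direction $b\ne0$. The derivative $(w,q)$ of $(V,P)$ solves the same linear equation with $V_2=V$. It tends to $(b,0)$ upstream and to $(dB\,b,-dF\,b)$ downstream. Multiplying by $w$ gives
$$Q_a(b)=\int|\nabla w|^2+\int(w\cdot\nabla V)\cdot w\ge\theta\int|\nabla w|^2.$$
The last integral is positive, because $w$ vanishes on $S$ and tends to $b$. ∎

### 3.2. The Stokes problem

Let $\langle\cdot\rangle$ denote the mean over $y'$. Fix smooth $\chi_\pm(z)$ equal to $1$ for $\pm z\ge2$ and to $0$ for $\pm z\le1$. Define
$$E^k=\{g:\ g\cosh z\in H^k(Y)\},$$
$$\mathcal V=\{v\in H^1_{\rm loc}(Z):\ \nabla v\in L^2,\ \operatorname{div}v=0,\ v|_S=0,\ \langle v_3\rangle=0\}.$$

**Lemma 5.** *For $g\in E^k$, $k\geq 0$, there is a unique $v=\mathcal Sg\in\mathcal V$ with $\int\nabla v:\nabla\varphi=\int g\cdot\varphi$ for all $\varphi\in\mathcal V$. There are a pressure $q$, horizontal vectors $v^\pm$ and a constant $q^+$ such that $-\Delta v+\nabla q=g$ and*
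$$|v^\pm|+|q^+|+\|v-\chi_-v^--\chi_+v^+\|_{E^{k+2}}+\|q-\chi_+q^+\|_{E^{k+1}}\le C_k\|g\|_{E^k}.$$

*Proof.* By (3.1), the Riesz theorem gives $v$. De Rham's theorem gives $q$. Local Stokes regularity gives the estimates on bounded sets and shows that $v,q$ grow at most polynomially.

On $\{|z|>1\}$ the means satisfy
$$\langle v_3\rangle=0,\qquad-\partial_z^2\langle v'\rangle=\langle g'\rangle,\qquad\partial_z\langle q\rangle=\langle g_3\rangle.$$
Since $\partial_z\langle v'\rangle\in L^2$, integration from $\pm\infty$ gives the limits and the weighted bounds for the means. We normalize $\langle q\rangle(-\infty)=0$.

The pairs $\chi_\pm(v-\langle v\rangle,q-\langle q\rangle)$ solve a Stokes system on all of $Z$. Its force is in $E^k$, its divergence is compactly supported and in $H^{k+1}$, and both have zero horizontal mean. The tempered solution is given by Fourier multipliers whose denominators are powers of $4\pi^2|j|^2+\tau^2$, where $j\in\mathbb Z^2\setminus\{0\}$ and τ is dual to $z$. On the strip $|\operatorname{Im}\tau|\le1$ this expression is comparable in modulus to $|j|^2+|\tau|^2$. Shifting the contour to $\operatorname{Im}\tau=\pm1$ and using Plancherel's theorem gives the remaining bounds. ∎

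The field $(\chi_-+\chi_+)e_3$ has divergence in $C_c^\infty(Y)$ with integral zero. Subtracting a Bogovskii correction gives a smooth divergence-free field $J$ that vanishes on $S$ and equals $e_3$ for large $|z|$. The field $J+\mathcal S(\Delta J)$ is orthogonal to $\mathcal V$ in the Dirichlet product, so it is the minimizer $W$. By Lemma 5, $W$ converges exponentially to limits $(\beta^\pm,1)$. Call its pressure $P_W$.

### 3.3. Proof of (b)

The Stokes flow $rW$ has only one direction of incidence. The other directions are reached through a suction layer of thickness $1/r$, which we insert explicitly.

**Construction.** For $0<r\le1$ and a horizontal vector ξ with $|\xi|<3r$, set
$$\phi(z)=\chi_-(z)(1-e^{rz}),\qquad V=rW+\phi\,\xi+v,\qquad P=rP_W+q,$$
where $v=\mathcal Sg$ and $q$ is its pressure. The equations in (2.1) hold exactly when
$$g=\Phi(r,\xi,g):=(\phi_{zz}-r\phi_z)\xi-\big(r(W_3-1)+v_3\big)\phi_z\,\xi-V\cdot\nabla(rW+v).$$

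In every space $C_b^k$ we have $\phi=O(1)$ and $\phi_z=O(r)$, and φ depends smoothly on $r>0$. The function $\phi_{zz}-r\phi_z$ is supported in $[-2,-1]$. The factors $W_3-1$, $v_3$, $\nabla W$ and $\nabla v$ belong to the weighted spaces by Lemma 5. Hence Φ is a smooth map into $E^{k+1}$ for $g\in E^k$, $k\ge2$. For $\|g\|_{E^2}\le r$,
$$\|\Phi\|_{E^2}\le Cr^2,\qquad\|\partial_g\Phi\|+\|\partial_\xi\Phi\|\le Cr.$$

For small $r$, the contraction principle gives a fixed point $g(r,\xi)$. It is smooth in the parameters, with $\|g\|_{E^2}\le Cr^2$ and $\|\partial_\xi g\|_{E^2}\le Cr$. Since Φ gains a derivative, $g(r,\xi)$ is smooth with values in every $E^k$.

The incident velocity of $V$ is
$$a=\big(r\beta^-+\xi+v^-(r,\xi),\ r\big),\qquad |v^-|\le Cr^2,\quad|\partial_\xi v^-|\le Cr.$$
Given $a$ in the stated set, take $r=a_3$. A second contraction, on $|\xi|\le\frac52r$, gives a smooth solution
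$$\xi(a)=a'-r\beta^-+O(r^2).$$
We obtain a smooth family of cell flows. On a compact set of values of $a$, condition 1 holds with $\sigma=\frac12\min a_3$.

**Stability.** By construction,
$$\big|\nabla V+re^{rz}\mathbf 1_{z<0}\,\xi\otimes e_3\big|\le Cre^{-|z|}.$$
Using $|w'||w_3|\le\frac12|w|^2$ and (3.1), we find
$$\begin{aligned}\Big|\int_{Z_N}(w\cdot\nabla V)\cdot w\Big|&\le\Big(\frac{|\xi|}2\int_0^\infty re^{-rz}(C+\sqrt z)^2\,dz+Cr\Big)\|\nabla w\|^2\\&\le\Big(\frac\lambda2+C\sqrt r\Big)\|\nabla w\|^2.\end{aligned}$$
This proves (2.2) when $r_0$ is small.

**Expansions.** First, $B(a)=r(\beta^+,1)+v^+$ with $v^+=O(r^2)$. Next, $\phi\xi+v$ belongs to $\mathcal V$ and so is orthogonal to $W$. Since $\int\phi_z^2=r/2+O(r^2)$,
$$\int|\nabla V|^2=Rr^2+\tfrac r2|\xi|^2+O(r^4).$$
Substituting this and the expansions of ξ and $B$ into (2.3) gives the formula for $F$. ∎

## 4. Convergence: proof of Theorem 2

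We use a relative energy argument with a Hardy-type inequality, as in [22, 13]. For the energy stability of suction layers, see also [8]. Two additional constructions are needed: an admissible approximate solution, and a localization of (2.2) that preserves incompressibility.

Put $a=u^-(t,x')$. It ranges over a compact subset of $\mathcal A$. Write
$$\omega=e^{-\sigma|x_3|/\varepsilon},\qquad L_\varepsilon=\{|x_3|<3\varepsilon\},\qquad\|w\|_\varepsilon=\|w\|+\sqrt\varepsilon\|\nabla w\|.$$
We allow σ to decrease finitely many times. For $w\in H^1(\mathbb T^3)$ vanishing on $S_\varepsilon$, rescaling (3.1) gives
$$\int\omega|w|^2\le C\varepsilon^2\|\nabla w\|^2,\qquad\int\omega|w|\le C\varepsilon^{3/2}\|\nabla w\|,\qquad\|w\|_{L^2(\Sigma)}\le C\sqrt\varepsilon\|\nabla w\|.\tag{4.1}$$

### 4.1. A divergence-free extension from the solid

The next lemma is a version of Tartar's restriction operator.

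**Lemma 6.** *There is a linear operator $\mathcal E_\varepsilon$, defined on fields $\rho\in H^1(L_\varepsilon)$ with $\operatorname{div}\rho=0$ in $S_\varepsilon$, with the following properties. The field $b=\mathcal E_\varepsilon\rho\in H_0^1(L_\varepsilon)$ is divergence free, it equals ρ on $S_\varepsilon$, and*
$$\|\nabla b\|\le C\big(\|\nabla\rho\|_{L^2(L_\varepsilon)}+\varepsilon^{-1}\|\rho\|_{L^2(L_\varepsilon)}\big),\tag{4.2}$$
$$\|b\|_\infty\le C\big(\|\rho\|_\infty+\varepsilon\|\nabla\rho\|_\infty\big).\tag{4.3}$$

*Proof.* Work in the variable $y$, lifted to $\mathbb R^3$. After multiplying by a cutoff in $z$, we may assume that ρ is supported in $\{|z|<2\}$. The function $g=\operatorname{div}\rho$ still vanishes on $S$.

The set $\{|z|<3\}\setminus S$ is connected, because each of its points can be joined to the slab $\{1<z<3\}$. Choose a bounded domain $O$, admissible for Bogovskii's theorem, with
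$$(-2,2)^3\setminus S\subset O\subset\{|z|<3\}\setminus S.$$
To construct it, cover the left-hand set by finitely many balls and one-sided neighbourhoods of points of $\partial S$, and connect these by chains of balls.

Let $\psi_k(y')=\psi(y'-k)$, $k\in\mathbb Z^2$, be a smooth partition of unity with $\operatorname{supp}\psi\subset(-1,1)^2$. Let $\vartheta_k$ be the horizontal translates of a smooth function of integral one supported in $(0,1)^2\times(1,2)$. Define
$$m_{kl}=\int(\psi_k\nabla\psi_l-\psi_l\nabla\psi_k)\cdot\rho,\qquad g_k=\psi_kg-\tfrac12\sum_lm_{kl}(\vartheta_k+\vartheta_l).$$
Then $m_{kl}=-m_{lk}$, $m_{kl}=0$ for $|k-l|_\infty>1$, and $\sum_lm_{kl}=\int\psi_kg$. It follows that $\sum_kg_k=g$. Also, each $g_k$ has integral zero and vanishes outside $O+(k,0)$.

Let $b_k$ be the Bogovskii solution of $\operatorname{div}b_k=g_k$ in $O+(k,0)$, and set $b=\rho-\sum_kb_k$. This construction commutes with integer translations, so it preserves periodicity. It is local and bounded in $W^{1,p}$. Summing the estimates for $p=2$ and rescaling gives (4.2). Taking $p=4$ and using Morrey's inequality gives (4.3). ∎

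### 4.2. An admissible approximation

Because $u^+=B(a)$, the field $U^0$ is Lipschitz across Σ. We correct it so that it belongs to $\mathcal V_\varepsilon$. On $Z$, define
$$A(a,y)=\operatorname{curl}(-\Delta)^{-1}(V-\langle V\rangle)+\int_0^z\big(\langle\tilde V_2\rangle,-\langle\tilde V_1\rangle,0\big)\,ds.$$
The field $V-\langle V\rangle$ is Lipschitz, divergence free and exponentially decaying, and it has zero horizontal mean. Thus $\operatorname{curl}_yA=\tilde V$. The Fourier argument of Lemma 5 and interior Schauder estimates give $|A|\le C$ and $|\nabla_yA|\le Ce^{-\sigma|z|}$. The same bounds hold for all $a$-derivatives of $A$.

Set
$$\rho_1=\operatorname{curl}\big(\varepsilon\eta A(a,x/\varepsilon)\big)-\eta\tilde V(a,x/\varepsilon).$$
Only derivatives in the slow variables remain in this expression. Therefore $|\rho_1|\le C\varepsilon$ and $|\nabla\rho_1|\le C(\varepsilon+\omega)$, and the same holds for $\partial_t\rho_1$. Since $[u_3]=0$, the field $U^0+\rho_1$ is divergence free on $\mathbb T^3$.

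In $L_\varepsilon$ put
$$\rho_2=U^0+\rho_1-V(a,x/\varepsilon)=u-u^\pm+\rho_1\qquad(\pm x_3>0).$$
This field and its time derivative are $O(\varepsilon)$, with gradients $O(1)$. In $S_\varepsilon$ it equals $U^0+\rho_1$, so it is divergence free there. Define
$$b=\mathcal E_\varepsilon\rho_2,\qquad\rho=\rho_1-b,\qquad U=U^0+\rho.$$
Then $U\in C^1([0,T];\mathcal V_\varepsilon)$, and Lemma 6 gives
$$|\rho|+|\partial_t\rho|\le C\varepsilon,\qquad|\nabla\rho|\le C(\varepsilon+\omega)+|\nabla b|,\qquad\|\nabla b\|\le C\sqrt\varepsilon.\tag{4.4}$$
In particular, $\|U-U^0\|_\varepsilon\le C\varepsilon$.

### 4.3. Consistency

For $w\in\mathcal V_\varepsilon$ let
$$\mathcal R(w)=\int(\partial_tU+U\cdot\nabla U-f)\cdot w+\varepsilon\int\nabla U:\nabla w.$$
We claim that
$$|\mathcal R(w)|\le C\varepsilon\|w\|_\varepsilon.\tag{4.5}$$

First consider the terms that contain ρ. Since $|\nabla U^0|\le C(1+\omega/\varepsilon)$, (4.4) gives
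$$|\partial_t\rho+\rho\cdot\nabla U^0+U\cdot\nabla\rho|\le C(\varepsilon+\omega+|\nabla b|).$$
The field $b$ is supported in $\overline{L_\varepsilon}$, where $\|w\|_{L^2(L_\varepsilon)}\le C\varepsilon\|\nabla w\|$. So these terms satisfy (4.5), by (4.1) and (4.4). So does $\varepsilon\int\nabla\rho:\nabla w$.

For the remaining terms put $P^0=p+\eta\tilde P(a,x/\varepsilon)$. Because $[p]=F(a)$, this function is continuous across Σ, and hence $\int\nabla P^0\cdot w=0$. In $\Omega_\varepsilon\setminus\Sigma$, the Euler equation and (2.1) give
$$\begin{aligned}\partial_tU^0+U^0\cdot\nabla U^0-\varepsilon\Delta U^0+\nabla P^0-f&=\frac\eta\varepsilon\big(U^0\cdot\nabla_yV-\Delta_yV+\nabla_yP\big)+O(\varepsilon+\omega)\\&=\frac\eta\varepsilon(U^0-V)\cdot\nabla_yV+O(\varepsilon+\omega).\end{aligned}$$
Since $|U^0-V|\le C|x_3|$, the right side is $O(\varepsilon+\omega)$.

Finally, integrating the viscous term by parts produces $\varepsilon\int_\Sigma[\partial_3u]\cdot w$. By (4.1), both contributions satisfy (4.5).

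### 4.4. Stability

We claim that, for $w\in\mathcal V_\varepsilon$,
$$-\int(w\cdot\nabla U)\cdot w\le\big(1-\tfrac\theta2\big)\varepsilon\|\nabla w\|^2+C\|w\|\,\|w\|_\varepsilon.\tag{4.6}$$

The contribution of ρ equals $\int(w\cdot\nabla w)\cdot\rho$, which is at most $C\varepsilon\|w\|\|\nabla w\|$. Also $\nabla U^0=\varepsilon^{-1}\eta\nabla_yV+O(1)$. So only the singular part of $\nabla U^0$ needs attention.

Fix $t$, and let $\delta>0$ be independent of ε. Choose finitely many smooth functions $\psi_j$ on $\mathbb T^2$, supported in discs of radius δ with centres $x_j'$, such that $\sum\psi_j^2=1$. Put $\zeta_j=\zeta\psi_j$ and
$$\mathcal N_j(v)=-\varepsilon^{-1}\int\big(v\cdot\nabla_yV(a(t,x_j'),x/\varepsilon)\big)\cdot v.$$
Freezing $a$ on each disc and using (4.1), we get
$$-\varepsilon^{-1}\int\eta\,(w\cdot\nabla_yV)\cdot w\le\sum_j\mathcal N_j(\zeta_jw)+C_0\delta\,\varepsilon\|\nabla w\|^2,$$
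with $C_0$ independent of δ. Fix δ so that $C_0\delta\le\theta/2$.

The fields $\zeta_jw$ are not divergence free. To correct them, choose $\varrho_j\in H_0^1(\mathbb T^2\times(-\frac13,\frac13))$ with
$$\operatorname{div}\varrho_j=\nabla\zeta_j\cdot w,\qquad\|\varrho_j\|_{H^1}\le C\|w\|.$$
This divergence vanishes in $S_\varepsilon$, so we may set
$$w_j=\zeta_jw-\varrho_j+\mathcal E_\varepsilon\varrho_j.$$
The field $w_j$ is divergence free, vanishes on $S_\varepsilon$, and is supported in $\{|x_3|\le\frac13\}$. Rescaling (2.2) with $N=1/\varepsilon$ gives
$$\mathcal N_j(w_j)\le(1-\theta)\varepsilon\|\nabla w_j\|^2.$$

The trace inequality gives $\|\varrho_j\|_{L^2(L_\varepsilon)}\le C\sqrt\varepsilon\|\varrho_j\|_{H^1}$. Hence, by (4.2),
$$\sqrt\varepsilon\,\|\nabla(w_j-\zeta_jw)\|\le C\|w\|.$$
By (4.1), the bilinear form associated with $\mathcal N_j$ is bounded by $C\varepsilon\|\nabla v_1\|\|\nabla v_2\|$ on fields that vanish on $S_\varepsilon$. Therefore
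$$\mathcal N_j(\zeta_jw)\le(1-\theta)\varepsilon\|\zeta_j\nabla w\|^2+C\|w\|\,\|w\|_\varepsilon.$$
Summing over $j$ proves (4.6).

### 4.5. Conclusion

Let $w=u^\varepsilon-U$. The energy inequality for $u^\varepsilon$, combined with its weak formulation tested with $U$, gives
$$\tfrac12\|w(t)\|^2+\varepsilon\int_0^t\|\nabla w\|^2\le\tfrac12\|w(0)\|^2-\int_0^t\!\!\int(w\cdot\nabla U)\cdot w-\int_0^t\mathcal R(w).$$
By (4.5), (4.6) and Young's inequality,
$$\|w(t)\|^2+\tfrac\theta2\varepsilon\int_0^t\|\nabla w\|^2\le\|w(0)\|^2+C\int_0^t\big(\varepsilon^2+\|w\|^2\big).$$
Gronwall's lemma and (4.4) prove (2.5). The estimate for $u^\varepsilon-u$ follows from $\|U^0-u\|\le C\sqrt\varepsilon$.

If the initial data converge, (2.5) shows that
$$\sqrt\varepsilon\,\nabla u^\varepsilon-\varepsilon^{-1/2}\eta\nabla_yV(a,x/\varepsilon)\to0\quad\text{in }L^2((0,T)\times\mathbb T^3).$$
The squared norm of the second term converges to $\int_0^T\int_\Sigma\int_Y|\nabla_yV|^2$ by a Riemann sum argument. Together with (2.3), this proves (2.6). ∎

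## 5. The limit problem: proof of Theorem 3

Let $(\bar u,\bar p)$ be smooth on $[0,T_0]\times\overline D$, with $\operatorname{div}\bar u=0$, $[\bar u_3]=0$ and $\bar u^-\in\mathcal A$. Put $\mathsf B=dB(\bar u^-)$ and $\mathsf F=dF(\bar u^-)$. Note that $(\mathsf Bb)_3=b_3$. Extend these coefficients smoothly to $t\ge-1$.

Call a function *flat* if it is smooth and vanishes for $t\le0$. For $0\le t\le T\le T_0$, let $\|w\|_{k,t}$ be the norm in $H^k((-1,t)\times D)$. Let $|w|_{k,t}$ be the norm of the traces $w^\pm$, or of a boundary datum, in $H^k((-1,t)\times\mathbb T^2)$. Put
$$\|w\|_{X^k}=\|w\|_{k,T}+|w|_{k,T}.$$

On these domains $H^{m-1}$ and $H^m$ are algebras, and
$$\|\partial^\alpha(vw)-v\,\partial^\alpha w\|_{L^2}\le C\|v\|_{H^m}\|w\|_{H^{|\alpha|-1}}\qquad(1\le|\alpha|\le m).\tag{5.1}$$
The constants are uniform in $t$.

### 5.1. The linear problem

**Proposition 7.** *There are $\delta_0>0$ and $C$, independent of $T\le T_0$, with the following property. Let $v$ be divergence free, with $[v_3]=0$, with $v-\bar u$ flat, and with $\|v-\bar u\|_{X^m}\le\delta_0$. Let $g,g_1,g_2$ be flat, with $g_1\cdot e_3=0$. Then*
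$$\begin{gathered}\partial_tw+v\cdot\nabla w+w\cdot\nabla\bar u+\nabla q=g,\qquad\operatorname{div}w=0,\\ w^+=\mathsf Bw^-+g_1,\qquad[q]=\mathsf Fw^-+g_2\end{gathered}\tag{5.2}$$
*has a unique flat solution with $\int_Dq=0$. For $k=0$ and $k=m$,*
$$\|w\|_{X^k}\le C\mathsf d_k,\qquad\mathsf d_k:=\|g\|_{k,T}+|g_1|_{k,T}+|g_2|_{k,T}.$$

*Proof.* By Theorem 1(a), we can choose $\delta_0$ so that two conditions hold for $t\ge0$, with a fixed $c_0>0$. First, $v_3\ge c_0$ in a fixed collar $D_0$ of $\partial D$. Second,
$$Q(b):=b_3\mathsf Fb+\tfrac{v_3}2\big(|b|^2-|\mathsf Bb|^2\big)\ge c_0|b|^2\quad\text{on }\Sigma.\tag{5.3}$$

Let Π be the projection onto horizontal Fourier modes of order at most $N$. We first find $w=\Pi w$ and $q=\Pi q$ such that
$$\begin{gathered}\partial_tw+\Pi(v\cdot\nabla w+w\cdot\nabla\bar u)+\nabla q=\Pi g,\qquad\operatorname{div}w=0,\\ \Pi\big(v_3(w^+-\mathsf Bw^--g_1)\big)=0,\qquad[q]=\Pi(\mathsf Fw^-+g_2).\end{gathered}\tag{5.4}$$
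On Σ the operator $\Pi v_3\Pi$ is positive definite on the range of Π. So the velocity condition determines $w^+$ from $w^-$, and it implies $[w_3]=0$.

**Step 1: the pressure.** Given $w$, put $\Psi=\Pi(g-w\cdot\nabla\bar u-w\cdot\nabla v)$. Define $q$, with mean zero, by
$$\begin{gathered}\operatorname{div}(\nabla q-\Psi)=0,\qquad[q]=j_0,\qquad[\partial_3q-\Psi_3]=\operatorname{div}'j_1,\\ j_0=\Pi(\mathsf Fw^-+g_2),\qquad j_1=\Pi[v_3w'-w_3v'].\end{gathered}\tag{5.5}$$
To solve this problem, lift the jump $j_0$ and apply the Lax–Milgram lemma on $H^1(\mathbb T^3)/\mathbb R$. Differentiating horizontally, and reading vertical derivatives from the equation, gives
$$\|\nabla q\|_{H^s(D)}\le C\big(\|\Psi\|_{H^s(D)}+\|(j_0,j_1)\|_{H^{s+1}(\mathbb T^2)}\big),\qquad s=0,1,\dots\tag{5.6}$$
Applying this also to time derivatives, we obtain, uniformly in $N$,
$$\|\nabla q\|_{m-1,t}\le C\big(\|w\|_{m-1,t}+|w|_{m,t}+\mathsf d_m\big).\tag{5.7}$$

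**Step 2: existence for fixed $N$.** Drop the constraint $\operatorname{div}w=0$ for the moment, and define $q$ by (5.5). Then (5.4) is a finite system in one space dimension:
$$\partial_tw+M\partial_3w+M_0w=G,\qquad w^+=\ell.$$
Here $G=\Pi g-\nabla q$, the coefficients are smooth, and $M=\Pi v_3\Pi$ is symmetric and positive definite at both ends.

We use the standard theorem on noncharacteristic symmetric hyperbolic problems [19; 4, Ch. 9]. For given $G,\ell\in H^k$ vanishing for $t<0$, there is a unique solution vanishing for $t<0$. It has finite propagation speed, and for large γ,
$$\gamma\|w\|_{H^k_\gamma}^2+\|w^-\|_{H^k_\gamma}^2\le C\big(\gamma^{-1}\|G\|_{H^k_\gamma}^2+\|\ell\|_{H^k_\gamma}^2\big).$$
Here $\|w\|_{H^k_\gamma}=\sum_{|\alpha|\le k}\gamma^{k-|\alpha|}\|e^{-\gamma t}\partial^\alpha w\|_{L^2}$, and $C$ is independent of γ.

By finite speed, ℓ influences $w^-$ only after a fixed delay. So the relation between $w^+$ and $w^-$ in (5.4) is solved by a finite Neumann series. When $g_1=0$, the result satisfies
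$$\|w\|_{H^k_\gamma}+\|w^\pm\|_{H^k_\gamma}\le C_N\gamma^{-1/2}\|G\|_{H^k_\gamma}.$$
All horizontal Sobolev norms are equivalent on the range of Π. Hence (5.6) shows that $w\mapsto\nabla q$ is Lipschitz from the norm on the left into $H^k_\gamma$, uniformly in γ. For large γ the contraction principle gives a unique solution. Since $k$ is arbitrary, this solution is flat.

It remains to check that $\mu=\operatorname{div}w$ vanishes. The equation can be written as
$$\partial_tw+\Pi(v\cdot\nabla w-w\cdot\nabla v)+\nabla q-\Psi=0.$$
Its divergence is $\partial_t\mu+\Pi(v\cdot\nabla\mu)=0$. We also have the identity
$$(v\cdot\nabla w-w\cdot\nabla v)_3=v_3\mu-\operatorname{div}'(v_3w'-w_3v').$$
So the jump of the third component of the equation, together with (5.5), gives $\Pi(v_3[\mu])=0$. Thus $[\mu]=0$. It follows that $\frac d{dt}\|\mu\|^2=-\int_\Sigma v_3[\mu^2]=0$, and so $\mu=0$.

**Step 3: tangential estimates.** From now on, constants are independent of $N$. Let $w_\alpha=\partial^\alpha w$, where $|\alpha|\le m$ and the derivatives are in $(t,x')$ only. By (5.1),
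$$\Pi\big(v_3(w_\alpha^+-\mathsf Bw_\alpha^-)-r_1\big)=0,\qquad[\partial^\alpha q]=\Pi(\mathsf Fw_\alpha^-+r_2),$$
where
$$|r_1|_{0,t}+|r_2|_{0,t}\le C\big(|w|_{m-1,t}+\mathsf d_m\big).$$
The boundary term in the energy identity for $w_\alpha$ is
$$\int_\Sigma\tfrac{v_3}2\big(|w_\alpha^-|^2-|w_\alpha^+|^2\big)+[\partial^\alpha q]\,w_{\alpha,3}.$$
Add to it the velocity condition tested with $w_\alpha^+$, which is zero. The result is
$$\int_\Sigma Q(w_\alpha^-)+\tfrac{v_3}2|w_\alpha^+-\mathsf Bw_\alpha^-|^2+r_2w_{\alpha,3}-r_1\cdot w_\alpha^+.\tag{5.8}$$
By (5.3), the first two terms control both traces of $w_\alpha$. By (5.1), the interior source in the equation for $w_\alpha$ has space-time $L^2$ norm at most $C(\|w\|_{m,t}+\mathsf d_m)$.

For $\alpha=0$ there are no commutators, and Gronwall's lemma gives $\|w\|_{X^0}\le C\mathsf d_0$. This computation also applies to any flat solution of (5.2), so it proves uniqueness.

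**Step 4: interior estimates.** Let $\psi(x_3)$ be a cutoff that vanishes near $\partial D$ and equals $1$ outside $D_0$. For $|\alpha|\le m$ with $\alpha_3\ge1$, test the differentiated equation with $\psi^2w_\alpha$. The pressure contributes
$$-2\int\psi\,(\partial_3\psi)\,(\partial^\alpha q)\,w_{\alpha,3}.$$
The equation itself gives
$$\|\partial^\alpha q\|_{0,t}\le\|\nabla q\|_{m-1,t}\le C(\|w\|_{m,t}+\mathsf d_m).$$
Define, with sums over $|\alpha|\le m$,
$$E(t)=\sum_{\alpha_3=0}\|w_\alpha(t)\|^2+\sum_{\alpha_3\ge1}\|\psi w_\alpha(t)\|^2,\qquad I(t)=\int_0^tE.$$
Steps 3 and 4 together give
$$E(t)+|w|_{m,t}^2\le C\big(\|w\|_{m,t}+\mathsf d_m\big)I(t)^{1/2}+C\big(|w|_{m-1,t}^2+\mathsf d_m^2\big).\tag{5.9}$$

**Step 5: normal derivatives.** Write the equation as
$$\Pi(v_3\partial_3w)=-\partial_tw-\nabla q+\Pi(g-v'\cdot\nabla'w-w\cdot\nabla\bar u).$$
Apply $\partial^\beta$ with $|\beta|=m-1$, and test with $\partial_3\partial^\beta w$ on $(0,t)\times D_0$. Since $v_3\ge c_0$ there, (5.1) and (5.7) give
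$$\|\partial_3\partial^\beta w\|_{L^2((0,t)\times D_0)}\le C\Big(\|\nabla_{t,x'}\partial^\beta w\|_{L^2((0,t)\times D_0)}+\|w\|_{m-1,t}+|w|_{m,t}+\mathsf d_m\Big).$$
Induction on $\beta_3$ yields
$$\|w\|_{m,t}^2\le C\big(I(t)+|w|_{m,t}^2+\|w\|_{m-1,t}^2+\mathsf d_m^2\big).\tag{5.10}$$

**Step 6: closing the estimate.** Let $\Lambda(t)=E(t)+|w|_{m,t}^2+\|w\|_{m,t}^2$. Since $w$ is flat, integration in time gives
$$I(t)+\|w\|_{m-1,t}^2+|w|_{m-1,t}^2\le C\int_0^t\Lambda.$$
Add (5.10) to a large multiple of (5.9) and use Young's inequality. This gives
$$\Lambda(t)\le C\mathsf d_m^2+C\int_0^t\Lambda.$$
Hence $\|w\|_{X^m}\le C\mathsf d_m$, uniformly in $N$.

The same proof works at every higher order, with constants that depend on higher norms of the smooth field $v$. So a subsequence converges in $C^\infty$, as $N\to\infty$, to a flat solution of (5.2). ∎

### 5.2. The nonlinear problem

Suppose that the residuals
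$$\bar g=f-\partial_t\bar u-\bar u\cdot\nabla\bar u-\nabla\bar p,\qquad\bar g_1=B(\bar u^-)-\bar u^+,\qquad\bar g_2=F(\bar u^-)-[\bar p]$$
vanish to infinite order at $t=0$. Extend them by zero to $t<0$, and let $\bar{\mathsf d}$ be their norm $\mathsf d_m$. Set
$$\mathcal Q_1(b)=B(\bar u^-+b)-B(\bar u^-)-\mathsf Bb,\qquad\mathcal Q_2(b)=F(\bar u^-+b)-F(\bar u^-)-\mathsf Fb.$$
These functions vanish to second order at $b=0$, and $\mathcal Q_1\cdot e_3=0$.

Start from $w_0=0$. Let $(w_{n+1},q_{n+1})$ solve (5.2) with
$$v=\bar u+w_n,\qquad g=\bar g,\qquad g_i=\bar g_i+\mathcal Q_i(w_n^-).$$
If $\|w_n\|_{X^m}\le\delta$ and δ is small, Proposition 7 gives $\|w_{n+1}\|_{X^m}\le C(\bar{\mathsf d}+\delta^2)$. This is at most δ when δ, and then $\bar{\mathsf d}$, are small enough.

The difference $w_{n+1}-w_n$ solves (5.2) with source $-(w_n-w_{n-1})\cdot\nabla w_n$ and boundary data $\mathcal Q_i(w_n^-)-\mathcal Q_i(w_{n-1}^-)$. Therefore
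$$\|w_{n+1}-w_n\|_{X^0}\le C\delta\,\|w_n-w_{n-1}\|_{X^0}.$$
For small δ the sequence converges in $X^0$. By interpolation it converges in $H^{m-1}$, and its limit $w$ lies in $H^m$. The equation shows that the pressures converge to some $q\in H^{m-1}$. Then $(\bar u+w,\bar p+q)$ solves (E). The smallness required of $\bar{\mathsf d}$ does not depend on $T\le T_0$.

This proves (b).

For (a), let $(\bar u,\bar p)$ be a Borel sum of the formal solution, built with cutoffs in time only. Such a sum preserves the linear constraints $\operatorname{div}\bar u=0$ and $[\bar u_3]=0$. Choose $T_0$ so that $\bar u^-\in\mathcal A$ on $[0,T_0]$. The residuals vanish to infinite order at $t=0$, and $\bar{\mathsf d}\to0$ as $T\to0$. So the construction applies for small $T$.

For (c), suppose that two solutions $u$ and $u+w$ agree up to time $t_0$. The boundary term in the energy identity for $w$ is
$$\int_\Sigma Q_{u^-}(w^-)+O(|w^-|^3).$$
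By continuity and Theorem 1(a), it is nonnegative for a short time after $t_0$. Gronwall's lemma gives $w=0$ on that interval, and continuation finishes the proof. ∎

## 6. The solute: proof of Theorem 4

### 6.1. The cell problem

Work locally in $(a,s)$, and take $\sigma>0$ small. Seek $K=s+e^{\sigma z}\varphi$ with $\varphi\in H^1(Y)$, and use test functions $e^{-\sigma z}\psi$ with $\psi\in H^1(Y)$.

The resulting operator from $H^1(Y)$ to its dual is Lipschitz. For two arguments with difference φ, its monotonicity pairing is at least
$$\int_Y\Big(\kappa|\nabla\varphi|^2+(\sigma V_3-\kappa\sigma^2)\varphi^2\Big)+h_0\int_{\partial S}\varphi^2.$$
Outside a bounded set we have $V_3\ge a_3/2$. On that bounded set, $\int\varphi^2$ is controlled by the gradient and boundary terms. So the operator is strongly monotone for small σ, and the equation has a unique solution φ.

Elliptic regularity gives $\varphi\in H^k(Y)$ for all $k$. The linearized problem is coercive in the same way. By the implicit function theorem, φ depends smoothly on $(a,s)$ in each $H^k(Y)$. This proves the upstream decay of $\tilde K$ and of all its derivatives.

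Downstream, put $g=(-\kappa\Delta+B(a)\cdot\nabla)(\chi_+K)$. For $z\ge2$ we have $g=(B(a)-V)\cdot\nabla K$. Thus $e^{\sigma|z|}g\in H^k(Z)$, provided $2\sigma$ is below the decay rate of $\tilde V$. The symbol of the operator is
$$\kappa(4\pi^2|j|^2+\tau^2)+i(2\pi B'\cdot j+a_3\tau).$$
For small σ, its only zero with $|\operatorname{Im}\tau|\le\sigma$ is the simple zero $j=0$, $\tau=0$. Shifting the Fourier contour across this zero gives
$$e^{\sigma z}(K-\Theta)\in H^k(\{z>2\}),\qquad\Theta=a_3^{-1}\int_Zg,$$
with smooth dependence on $(a,s)$.

If $K_1,K_2$ are two exponentially convergent solutions, then $e=K_1-K_2$ satisfies
$$\kappa\int|\nabla e|^2+\tfrac{a_3}2e(+\infty)^2+\int_{\partial S}\big(h(K_1)-h(K_2)\big)e=0.$$
Hence $e=0$. Integrating (2.8) gives $a_3(s-\Theta)=\int_{\partial S}h(K)$.

### 6.2. The error estimate

Let $e=c^\varepsilon-c^0$. All integrals below are over the fluid. Put
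$$\mathcal M^2=\varepsilon\|\nabla e\|^2+\|e\|_{L^2(\partial\Omega_\varepsilon)}^2.$$
Apply Poincaré's inequality with a boundary term on the translates of the domain $O$ from Lemma 6. Then use the trace inequality and integrate in $x_3$. This gives
$$\varepsilon^{-1}\int\omega e^2+\|e\|_{L^2(\Sigma\cap\Omega_\varepsilon)}^2\le C\mathcal M^2.\tag{6.1}$$

The function $c^0$ is continuous across Σ, because $c^+=\Theta(u^-,c^-)$. Its normal derivative has a bounded jump there. Since $|U-V|\le C(\varepsilon+|x_3|)$, the computation of §4.3 gives
$$\partial_tc^0+U\cdot\nabla c^0-\kappa\varepsilon\Delta c^0=\frac\eta\varepsilon(U-V)\cdot\nabla_yK+O(\varepsilon+\omega)=O(\varepsilon+\omega)$$
in $\Omega_\varepsilon\setminus\Sigma$. On $\partial\Omega_\varepsilon$, whose area is independent of ε, we have $\kappa\varepsilon\partial_nc^0+h(c^0)=O(\varepsilon)$.

Since $c^\varepsilon$ is bounded, $\partial_tc^\varepsilon\in L^2(0,T;H^1(\Omega_\varepsilon)^*)$. So we may test the difference of the equations with $e$. The transport term $\int(u^\varepsilon\cdot\nabla e)e$ vanishes. With $w=u^\varepsilon-U$, the monotonicity of $h$ and (6.1) give
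$$\tfrac12\tfrac d{dt}\|e\|^2+\min(\kappa,h_0)\mathcal M^2\le C\varepsilon(\|e\|+\mathcal M)+\int|w|\,|\nabla c^0|\,|e|.$$
We have $|\nabla c^0|\le C(1+\omega/\varepsilon)$. By (4.1) and (6.1), the last integral is at most
$$C\|w\|\|e\|+C\sqrt\varepsilon\,\|\nabla w\|\,\mathcal M.$$
Young's inequality, the bound for $w$ from §4.5, and Gronwall's lemma complete the proof. ∎
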